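\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}^{\beta}_{\infty}}
\newcommand{\M}{\mathcal{M}_{\beta}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\capa}{\operatorname{cap}}
\DeclareMathOperator{\artanh}{artanh}

\title{Dimension-Free Capacitary Maximal Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine, up to logarithmic factors, the best dimension-free constants in the inequalities of Chen, Ooi, and Spector for the Hausdorff content maximal function
\[
\M f(x):=\sup_{r>0}\frac{1}{\Hc(B(x,r))}\int_{B(x,r)}|f|\;d\Hc .
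\]
For $2\le\beta\le n$, the weak-type $(1,1)$ inequality in $\R^n$ holds with constant $C\beta^3\log\beta$, and the norm on $L^p(\Hc)$, $p>1$, is at most $C_p(\beta^2\log^5\beta)^{1/p}$. The exponents $3$ and $2$ are optimal. More precisely, for $n\ge2\beta$ the best weak-type constant is $\beta\min\{n,\beta^2\}$ up to powers of $\log\beta$. For the Newtonian capacity we show that the best weak-type constant is one.
\end{abstract}

\maketitle

\section{Introduction}

Consider the centered Hardy-Littlewood maximal function
\[
\mathcal{M}f(x)=\sup_{r>0}\frac1{|B(x,r)|}\int_{B(x,r)}|f(y)|\;dy,\quad x\in\R^n.
\]
The Vitali covering lemma gives its weak and strong-type bounds with constants that are exponential in $n$. These are far from the truth. Stein \cite{Stein} proved that the $L^p$ norm is bounded independently of $n$ for $p>1$, and Stein and Str\"omberg \cite{StSt} proved that the weak-type $(1,1)$ constant is $O(n)$. Spector and Stockdale \cite{SS} have recently lowered this to $O(\sqrt n\log n)$.

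We study the same question for capacitary maximal functions. For $\beta\in(0,n]$ and $\omega_\beta=\pi^{\beta/2}/\Gamma(\beta/2+1)$, the Hausdorff content and the Choquet integral of $g\ge0$ are
\[
\Hc(E):=\inf\Big\{\sum_i\omega_\beta r_i^\beta:E\subset\bigcup_iB(x_i,r_i)\Big\},\qquad
\int g\;d\Hc:=\int_0^\infty\Hc(\{g>t\})\;dt .
\]
Adams \cite{A1} and Orobitg and Verdera \cite{OV} proved bounds for $\mathcal M$ with respect to this integral. Chen, Ooi, and Spector strengthened them by means of the operator
\[
\M f(x):=\sup_{r>0}\frac1{\omega_\beta r^\beta}\int_{B(x,r)}|f|\;d\Hc,
\]
which coincides with $\mathcal M$ when $\beta=n$. Their result \cite[Theorem 1.2]{COS} is

\begin{theorem}\label{base}
Let $\beta\in(0,n)$ and let $f$ be $\Hc$-quasicontinuous.
\begin{itemize}
\item[(i)] For $1<p<\infty$ there is $A=A(\beta,n,p)$ such that
\begin{equation}\label{strong}
\int_{\R^n}(\M f)^p\;d\Hc\le A\int_{\R^n}|f|^p\;d\Hc .
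\end{equation}
\item[(ii)] There is $A=A(\beta,n)$ such that for all $t>0$
\begin{equation}\label{weak}
\Hc(\{\M f>t\})\le\frac At\int_{\R^n}|f|\;d\Hc .
\end{equation}
\end{itemize}
\end{theorem}

The operator has since been studied for non-measurable functions \cite{HH}, for general gauges and capacities with a packing condition \cite{BCRS}, and with weights \cite{HZZ}. The proof in \cite{COS} passes through dyadic cubes, and its weak-type constant contains a factor $3^n$. To our knowledge the true size of the constants has not been investigated. Our first result shows that they can be taken independent of $n$ and polynomial in $\beta$. Throughout the paper,
\[
b:=\beta+2 .
\]

\begin{theorem}\label{upper}
Let $\beta\in(0,n]$ and let $f:\R^n\to[-\infty,\infty]$ be arbitrary.
\begin{itemize}
\item[(i)] For $1<p<\infty$, \eqref{strong} holds with $A=C_p\,b^2(\log b)^5$, where $C_p$ depends only on $p$.
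\item[(ii)] With an absolute constant $C$, \eqref{weak} holds with
\[
A=C\,b\log b\cdot n\log(1+b^2/n)\le C\,b^3\log b .
\]
\end{itemize}
\end{theorem}

Neither power of $\beta$ can be lowered, as we show in

\begin{theorem}\label{lower}
There are absolute constants $\beta_0,c>0$ such that the following holds for $\beta\ge\beta_0$.
\begin{itemize}
\item[(i)] If $1<p<\infty$, $n\ge\beta^2$, and \eqref{strong} holds for all $f\in C_c(\R^n)$, then
\[
A\ge c^p\beta^2(\log\beta)^{-23-p}.
\]
\item[(ii)] If $n\ge2\beta$ and \eqref{weak} holds for all $f\in C_c(\R^n)$, then
\[
A\ge c\,\beta\min\{n,\beta^2\}(\log\beta)^{-24}.
\]
\end{itemize}
\end{theorem}

Thus the best constants valid in every dimension are $\beta^{2+o(1)}$ in \eqref{strong} and $\beta^{3+o(1)}$ in \eqref{weak}. In particular, Stein's theorem does not extend to the contents uniformly in $\beta$. In a fixed $\R^n$, the supremum over $\beta$ of the best weak-type constant is $n^{2+o(1)}$, which is much larger than its value at $\beta=n$.

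Theorem \ref{upper} also makes the endpoint estimate of Orobitg and Verdera dimension-free. This is the case $\gamma=n$ of

\begin{corollary}\label{cor}
Let $0<\beta<\gamma\le n$. With an absolute constant $C$,
\[
\Hc(\{\mathcal M_\gamma f>t\})\le\frac{Cb^3\log b}{t^{\beta/\gamma}}\int_{\R^n}|f|^{\beta/\gamma}\;d\Hc .
\]
\end{corollary}

The main obstacle to Theorem \ref{upper} is that the Choquet integral is not sublinear, so that weighted covers have to be converted into covers. The classical conversion \cite[2.10.24]{Federer}, \cite{Howroyd} loses a factor exponential in $\beta$. We replace it by

\begin{theorem}\label{rounding}
If $a_i>0$ and $\chi_X\le\sum_ia_i\chi_{B(y_i,r_i)}$ on $\R^n$, then
\[
\Hc(X)\le Cn\log(1+b^2/n)\sum_ia_i\omega_\beta r_i^\beta\le Cb^2\sum_ia_i\omega_\beta r_i^\beta
\]
with an absolute constant $C$.
\end{theorem}

For translates of a single convex body, a loss of order $n\log n$ goes back to the random coverings of Rogers \cite{Rogers}; see also \cite{Nas}. We also choose the cover at random. The dimension is removed by the Gaussian perturbation used for PAC-Bayesian margin bounds \cite{LST,McA}. The factor $b\log b$ in Theorem \ref{upper} comes from a localization of scales in the spirit of \cite{StSt,NT}. The proof of Theorem \ref{lower} uses \v Sid\'ak's inequality to find a point which avoids many half-spaces, a device familiar from convex geometry \cite{Gluskin}.

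The analogue of Theorem \ref{base} for Riesz capacities is \cite[Theorem 1.6]{COS}. In the Newtonian case, first considered by Adams \cite{A2}, the best weak-type constant can be found exactly. Let $\mathcal M_{\capa}$ be defined as $\M$ is, with the Newtonian capacity $\capa=\capa_{1,2}$ in place of $\Hc$ and $\capa(B(x,r))$ in the denominator.

\begin{theorem}\label{newton}
Let $n\ge3$ and let $f:\R^n\to[-\infty,\infty]$ be arbitrary.
\begin{itemize}
\item[(i)] For $1<p<\infty$, $\ \int(\mathcal M_{\capa}f)^p\,d\capa\le\big(\frac p{p-1}\big)^p\int|f|^p\,d\capa$.
\item[(ii)] For $t>0$, $\ \capa(\{\mathcal M_{\capa}f>t\})\le\frac1t\int|f|\,d\capa$, and the constant $1$ is optimal.
\end{itemize}
\end{theorem}

We do not determine the correct powers of $\log\beta$, the best constants outside the ranges of $n$ in Theorem \ref{lower}, or the dependence on $n$ for the other Riesz capacities.

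\section{Preliminaries}

From now on we omit the factor $\omega_\beta$ from the content and from the averages. This changes neither $\M$ nor any of the inequalities. The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ are absolute unless they carry a subscript $p$. A countable family as in Theorem \ref{rounding} is a \emph{weighted cover} of $X$, and $\sum a_ir_i^\beta$ is its \emph{cost}.

We use the Hoeffding, Bernstein, Berry-Esseen, and Gaussian concentration inequalities (see \cite{Ver}), together with the following three facts.
\begin{itemize}
\item For probability measures $P,Q$ with relative entropy $\KL(Q|P)=\int\log\frac{dQ}{dP}\,dQ$,
\begin{equation}\label{entropy}
\int G\;dQ\le\KL(Q|P)+\log\int e^G\;dP,
\end{equation}
with equality when $dQ$ is proportional to $e^G\,dP$.
\item (Sudakov, see \cite{Ver}.) If $x_1,\dots,x_N$ are $\delta$-separated and $g$ is a standard Gaussian vector, then $\delta\sqrt{\log N}\lesssim\E\max_i\ip g{x_i}$.
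\item (\v Sid\'ak \cite{Sidak}.) For countably many centered, jointly Gaussian variables $g_i$, one has $\PP(|g_i|<s_i\text{ for all }i)\ge\prod_i\PP(|g_i|<s_i)$.
\end{itemize}

Theorem \ref{rounding} is the case $N=0$, $\eta=1$ of

\begin{lemma}\label{round}
Let $N\ge0$ and $0<\eta\le1$. Let $(a_i,B_i)$, $B_i=B(y_i,r_i)$, be a weighted cover of $X\subset\R^n$ of cost $S$. Suppose that each $X\cap B_i$ is covered by at most $e^N$ closed balls of radius $\eta r_i$ with centers in $B_i$. Then
\[
\Hc(X)\lesssim K_0S,\qquad K_0:=1+N+n\log(1+\eta^2b^2/n)\le1+N+\eta^2b^2 .
\]
\end{lemma}

\begin{proof}
Fix $\beta,n,N,\eta$, and let $F$ be the best constant in $\Hc(X)\le FS$ under these hypotheses. It is finite by the quasi-sublinearity of the Choquet integral \cite[(2.3)]{COS}. It therefore suffices to prove $F\le CK_0+F/2$. Assume $S<\infty$.

Let $\varphi(s)=\min\{1,e^{-2s}\}$ and $\psi=\chi_{(-\infty,0)}-\delta\varphi$. For $\delta\le1/2$ we have $e^{-\psi}-1\le-\frac13\chi_{(-\infty,0)}+2\delta\varphi$, and $\varphi(s+g)\le e^{2|g|}\varphi(s)$. Hence we can fix absolute constants $\delta,s_0>0$ such that, for every centered Gaussian $g$ of variance at most $1$,
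\begin{align}
\E\big(e^{-\psi(s+g)}-1\big)&\le-\tfrac16\chi_{(-\infty,0)}(s)+\tfrac1{120}\varphi(s)&&(s\in\R),\label{psi1}\\
\E\,\psi(s+g)&\le e^{-s^2/2}-\tfrac\delta2e^{-2s}\le0&&(s\ge s_0).\label{psi2}
\end{align}

For $\iota=(i,k)$, $k=0,1,2,\dots$, put
\[
R_\iota=e^{k/b}r_i,\qquad w_\iota=e^{-2k}a_i,\qquad\mu_\iota(x)=b\big(|x-y_i|^2/R_\iota^2-1\big).
\]
Let $K$ be a large absolute multiple of $K_0$, and let $Z_\iota$ be independent Poisson variables with means $Kw_\iota$. Let $U$ be the union of the balls $\{\mu_\iota<s_0\}$ with $Z_\iota>0$. The expected sum of the $\beta$-th powers of their radii is at most $e^{s_0/2}KS\sum_ke^{-k}\lesssim KS$.

Fix $j$, and translate and dilate so that $B_j=B(0,1)$. Let $I$ be the set of $\iota$ with $r_i\ge1$ and $|y_i|\le2R_\iota$. Then $\sum_Iw_\iota<\infty$. For $x\in B_j$ put
\[
A(x)=\sum_{\iota\in I:\ \mu_\iota(x)<0}w_\iota\ \ge\sum_{i:\ x\in B_i,\ r_i\ge r_j}a_i .
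\]
If $(i,k)\in I$ and $\mu_{(i,k)}(x)<2l$ for an integer $l\ge0$, then $(i,k+l)\in I$ and $\mu_{(i,k+l)}(x)<0$. So such indices have total weight at most $e^{2l}A(x)$, and
\begin{equation}\label{doubling}
\sum_Iw_\iota\varphi(\mu_\iota(x))\le\Big(1+\sum_{l\ge1}e^{2l-4(l-1)}\Big)A(x)\le10A(x).
\end{equation}

Write $\zeta_x=(x,|x|^2)$. For $\iota\in I$ we have $\mu_\iota(x)=\tilde\mu_\iota(\zeta_x)$, where $\tilde\mu_\iota$ is affine on $\R^{n+1}$ with gradient of length at most $5b$. Let $Q_x$ be the Gaussian measure with mean $\zeta_x$ and covariance $\sigma^2\mathrm{Id}$, $\sigma=1/(5b)$. Let $P$ be the average, over the centers $x_0$ of the balls which cover $X\cap B_j$, of the Gaussian measures with mean $\zeta_{x_0}$ and covariance $(\sigma^2+\frac{5\eta^2}{n+1})\mathrm{Id}$. Each $x\in X\cap B_j$ has $|\zeta_x-\zeta_{x_0}|^2\le5\eta^2$ for some $x_0$. The formula for the relative entropy of two Gaussians gives
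\[
\KL(Q_x|P)\le N+\tfrac{n+1}2\log\Big(1+\tfrac{125\eta^2b^2}{n+1}\Big)\lesssim K_0 .
\]
The random function
\[
G(\zeta)=-\sum_IZ_\iota\psi(\tilde\mu_\iota(\zeta))-K\sum_Iw_\iota\big(e^{-\psi(\tilde\mu_\iota(\zeta))}-1\big)
\]
satisfies $\E e^{G(\zeta)}=1$. Call $j$ \emph{bad} if $\int e^GdP>4$, and \emph{good} otherwise. Each $j$ is bad with probability at most $1/4$. If $j$ is good and $x\in(X\cap B_j)\setminus U$, then \eqref{psi1}, \eqref{psi2}, \eqref{doubling}, and \eqref{entropy} give
\[
\tfrac1{12}KA(x)\le\int G\;dQ_x\le CK_0+\log4 .
\]
By the choice of $K$, this means that $A(x)\le1/2$.

Let $x\in X\setminus U$. Applying this to the smallest member of any finite family of good balls containing $x$, we see that the good balls containing $x$ have total weight at most $1/2$. Thus the bad balls, with doubled weights, form a weighted cover of $X\setminus U$ which satisfies the hypotheses of the lemma. Hence
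\[
\Hc(X)\le e^{s_0/2}\sum_\iota Z_\iota R_\iota^\beta+2F\sum_{j\text{ bad}}a_jr_j^\beta .
\]
Taking expectations, we obtain $\Hc(X)\le(CK_0+F/2)S$.
\end{proof}

Weighted covers will arise from the kernels $k_{r,R}(x)=\max\{r,|x|\}^{-\beta}\chi_{B(0,R)}(x)$, $0<r<R$, with $k_{0,0}:=0$. Let $\mathbb G=\{e^{l/b}:l\in\Z\}$. Then
\begin{equation}\label{kernel}
k_{r,R}\le e\sum_{s\in\mathbb G\cap(r,e^{1/b}R]}s^{-\beta}\chi_{B(0,s)},
\end{equation}
and the sum has at most $2+b\log(R/r)$ terms, each of cost one.

\begin{lemma}\label{lens}
Let $d=|x-y|$. The set $B(x,r)\cap B(y,\rho)$ lies in a ball of radius $r\rho/\max\{r,\rho,d\}$. If $d>\rho$ and $d\ge r/2$, it lies in a ball of radius $r\rho/d$ with center $x+s(y-x)/d$, where $s\ge hr/2$ and $h^2=1-\rho^2/d^2$.
\end{lemma}

\begin{proof}
If $d\le\max\{r,\rho\}$, the smaller of the two balls proves both claims. Otherwise, for $w$ in the intersection and $\lambda\in[0,1]$,
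\[
|w-x-\lambda(y-x)|^2<(1-\lambda)r^2+\lambda\rho^2-\lambda(1-\lambda)d^2
=\frac{r^2\rho^2}{d^2}+d^2\Big(\lambda-\frac{r^2}{d^2}\Big)(\lambda-h^2).
\]
Take $\lambda=hr/d$, which lies between $r^2/d^2$ and $h^2$.
\end{proof}

The next lemma shows that each ball of a cover matters only at $O(\log b)$ dyadic scales.

\begin{lemma}\label{local}
Let $B_i=B(y_i,\rho_i)$, $a_i>0$, $m_i=a_i\rho_i^\beta$, $S=\sum m_i<\infty$, and $t>0$. There are numbers $R_i\ge0$ and a set $\Omega$ with $\Hc(\Omega)\lesssim bS/t$ with the following property. Call $i$ \emph{active} at $x$ if $d_i:=|x-y_i|$ satisfies $d_i<2\rho_i$ or $R_i/b\le d_i<2R_i$. Then
\[
\sum_{i\text{ not active at }x}a_i\Hc(B_i\cap B(x,r))\le\tfrac12tr^\beta\qquad(x\notin\Omega,\ r>0).
\]
\end{lemma}

\begin{proof}
Let $\delta=t/(4eb)$. Run through $s\in\mathbb G$ in decreasing order, starting where $\delta s^\beta>S$. As long as some ball $B(z,s)$ contains unassigned points $y_i$ with $\sum m_i\ge\delta s^\beta$, select such a ball and assign $R_i=s$ to these indices. This happens finitely often for each $s$. Put $R_i=0$ for indices which are never assigned. Let $\Omega$ be the union of the selected balls, each dilated by $1+1/b$. Then $\Hc(\Omega)\le eS/\delta$, and $d_i\ge R_i/b$ for all $i$ when $x\notin\Omega$. Moreover, $\sum_{R_i<s,\ d_i<s}m_i<\delta s^\beta$ for all $x$ and $s\in\mathbb G$.

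Suppose that $x\notin\Omega$, that $i$ is not active, and that $B_i$ meets $B(x,r)$. Then $2\max\{\rho_i,R_i\}\le d_i<r+\rho_i$, so that $\rho_i<r$, $d_i<2r$, and $R_i<r$. By Lemma \ref{lens} and \eqref{kernel}, the sum in question is at most
\[
r^\beta\sum_{R_i<r}m_ik_{r,2r}(x-y_i)\le2eb\delta r^\beta=\tfrac12tr^\beta.\qedhere
\]
\end{proof}

On the unit sphere of dimension $j\ge1$, a cap of angular radius $\phi\le\pi/2$ has normalized measure at most $\frac12\sin^j\phi$. This gives our lower bound for the content.

\begin{lemma}\label{spheres}
Let $\beta\ge1$, and let $\Sigma_i\subset\{p_i\}\times\R^k\subset\R^m\times\R^k$ be finitely many spheres of dimension at least $\beta$ and radii $s_i\le s$. Then
\[
\sum_is_i^\beta\le\Hc\Big(\bigcup_i\Sigma_i\Big)\cdot\sup_{p\in\R^m}\sum_i\big(1+|p_i-p|^2/s^2\big)^{-\beta/2}.
\]
\end{lemma}

\begin{proof}
Spread the mass $s_i^\beta$ uniformly on $\Sigma_i$. A ball of radius $R$ whose center lies over $p$ captures at most
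\[
\min\{s^2,(R^2-|p_i-p|^2)_+\}^{\beta/2}\le R^\beta(1+|p_i-p|^2/s^2)^{-\beta/2}
\]
of this mass. Sum over $i$ and over the balls of a cover.
\end{proof}

\section{Proofs of the Main Results}

We begin with the weak-type estimate.

\begin{proof}[Proof of Theorem \ref{upper} (ii)]
Assume $\int|f|\,d\Hc<\infty$ and let $\varepsilon>0$. For each $k\in\Z$ choose a nearly optimal cover of $\{|f|>2^k\}$, and give its balls the weight $2^k$. We obtain a family $(a_i,B_i)$ of cost $S\le2\int|f|\,d\Hc+\varepsilon$ such that
\[
\int_{B(x,r)}|f|\;d\Hc\le\sum_ia_i\Hc(B_i\cap B(x,r)).
\]
By Lemmas \ref{local} and \ref{lens}, every $x\notin\Omega$ with $\M f(x)>t$ satisfies
\[
\sum_im_i\big(k_{\rho_i,2\rho_i}+k_{R_i/b,2R_i}\big)(x-y_i)\ge t/2 .
\]
By \eqref{kernel}, these points have a weighted cover of cost $\lesssim(b\log b)S/t$. Theorem \ref{rounding} and the bound for $\Hc(\Omega)$ complete the proof.
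\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Lemma 2.3]{COS}, $\mathcal M_\gamma f\le\frac\gamma\beta(\M|f|^{\beta/\gamma})^{\gamma/\beta}$. Apply Theorem \ref{upper} (ii), and note that $(\gamma/\beta)^{\beta/\gamma}\le2$.
\end{proof}

For characteristic functions one power of $\beta$ can be saved. The reason is that a point at which an average is large must be close to a barycenter of the balls which contribute to it. Such points have small covering numbers.

\begin{lemma}\label{restricted}
Let $E\subset\R^n$, $0<t<1$, and $\ell=\log(b/t)$. Then
\[
\Hc(\{\M\chi_E>t\})\lesssim b^2\ell^5t^{-1}\Hc(E).
\]
\end{lemma}

\begin{proof}
If $2^{-\beta}b^3>t/4$, then $\ell\gtrsim b$ and Theorem \ref{upper} (ii) suffices. So assume $2^{-\beta}b^3\le t/4$, which implies $\beta\asymp b$. Cover $E$ by balls $B_i=B(y_i,\rho_i)$ with $S=\sum\rho_i^\beta<\infty$, and apply Lemma \ref{local} with $a_i=1$.

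\emph{Step 1: reduction to one scale.} For $D\in2^\Z$ let $I_D$ be the set of $i$ with $\rho_i/2<D<2\rho_i$ or $R_i/(2b)<D<2R_i$. Put
\[
S_D=\sum_{I_D}m_i,\qquad U(x)=\sum_D\sum_{i\in I_D}m_ik_{D/2,10D}(x-y_i).
\]
Then $\sum_DS_D\lesssim\ell S$, and $\Hc(\{U>b^3\})\lesssim\ell S$ by \eqref{kernel} and Theorem \ref{rounding}. It therefore suffices to estimate the set $X$ of points of $\{\M\chi_E>t\}$ outside $\Omega$, $\{U>b^3\}$, and the balls $B(y_i,(1+1/b)\rho_i)$.

Let $x\in X$, and choose $r$ with $\Hc(E\cap B(x,r))>tr^\beta$. Put $g_i=(\rho_i/d_i)^\beta$ and $h_i^2=1-\rho_i^2/d_i^2\ge1/b$. An active $i$ with $D\le d_i<2D$ belongs to $I_D$, so $\sum_{\text{active}}g_i\le b^3$. In particular, the active balls with $d_i<r/2$ have total content at most $2^{-\beta}b^3r^\beta\le tr^\beta/4$. The other active balls which meet $B(x,r)$ have $r/2\le d_i\le(b+1)r$. Hence there are dyadic $\varepsilon\in(\frac1{2b},1)$ and $D$ such that
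\[
I=\{i\text{ active}:\ d_i\ge r/2,\ D\le d_i<2D,\ \varepsilon\le h_i^2<2\varepsilon\}
\]
satisfies
\begin{equation}\label{class}
\Hc\Big(B(x,r)\cap\bigcup_IB_i\Big)\ge\tau r^\beta,\qquad\tau:=ct/\ell^2 .
\end{equation}
Let $X_{\varepsilon,D}$ be the set of $x\in X$ for which this holds with some $r$. We will show that
\begin{equation}\label{goal}
\Hc(X_{\varepsilon,D})\lesssim b^2\ell S_D/\tau,
\end{equation}
and the lemma follows by summing over $\varepsilon$ and $D$.

By Lemma \ref{lens}, \eqref{class} implies $\sum_Ig_i\ge\tau$. For each $i$, the conditions defining $I$ confine $\log d_i$ to an interval of length $\lesssim\varepsilon$. Thus \eqref{kernel} provides a weighted cover of $X_{\varepsilon,D}$ of cost $\lesssim b\varepsilon S_D/\tau$, with radii in $(D,4D)$. Let $\eta^2=C_0\ell/(b\varepsilon)$ with $C_0$ a large absolute constant. If $\eta\ge1/100$, then \eqref{goal} follows from Theorem \ref{rounding}. Assume $\eta<1/100$.

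\emph{Step 2: barycenters.} Let $x\in X_{\varepsilon,D}$ and $v_i=D(y_i-x)/d_i^2$. We claim that some probability vector $P=P^x$ on $I$ satisfies
\begin{equation}\label{bary}
P_i\le4g_i/\tau\quad(i\in I),\qquad\Big|\sum_IP_iv_i\Big|\le\eta .
\end{equation}
If not, convex separation gives a unit vector $e$ with $\sum P_i\ip{v_i}e\ge\eta$ for all $P$ satisfying the first condition. The indices with $\ip{v_i}e<\eta$ then have $\sum g_i<\tau/4$.

Let $\kappa=\eta\sqrt\varepsilon/4$ and $\Pi=\{w:\ip{w-x}e\ge\kappa r\}$. For each remaining $i\in I$, Lemma \ref{lens} places $B_i\cap B(x,r)$ in a ball of radius $r\rho_i/d_i\le r$ whose center $p_i$ has $\ip{p_i-x}e\ge2\kappa r$. The part of this ball outside $\Pi$ is a cap of content at most $(1-\kappa^2)^{\beta/2}g_ir^\beta$. Likewise $\Hc(B(x,r)\cap\Pi)\le(1-\kappa^2)^{\beta/2}r^\beta$. So \eqref{class} gives
\[
\tau\le\tau/4+(1+b^3)e^{-\beta\kappa^2/2}.
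\]
Since $\beta\kappa^2\gtrsim C_0\ell$, this is false for large $C_0$, and \eqref{bary} follows.

\emph{Step 3: covering numbers.} Fix $x_0\in X_{\varepsilon,D}$ and $100\eta\le\delta\le8$. Let $G$ be the probability vector on $I_D$ proportional to $m_ik_{D/2,10D}(x_0-y_i)$. Its normalizing sum is at most $b^3$. Let $x\in X_{\varepsilon,D}$ with $|x-x_0|\le\delta D$. Since $\log\max\{\frac12,s\}\le\frac12(s^2-1)$ for $s\ge0$, \eqref{bary} yields
\[
\KL(P^x|G)\le\log\frac{4b^3}\tau+\frac\beta2\sum_IP_i\frac{|x-x_0|^2+2\ip{x-x_0}{y_i-x}}{d_i^2}
\le C\ell+\frac\beta2(\delta^2+2\delta\eta)\lesssim b\delta^2 .
\]
The point $\tilde x=\sum P_id_i^{-2}y_i/\sum P_id_i^{-2}$ is within $4\eta D$ of $x$. For a standard Gaussian vector $g$, \eqref{entropy} gives
\[
\ip g{\tilde x-x_0}^2\le4\sum_IP_i\ip g{y_i-x_0}^2
\lesssim D^2\Big(b\delta^2+\log\sum_iG_i\exp\frac{\ip g{y_i-x_0}^2}{400D^2}\Big).
\]
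The right side does not depend on $x$, and its expectation is $\lesssim D^2b\delta^2$. If a set of such points $x$ is $\delta D/2$-separated, then the $\tilde x$ are $\delta D/3$-separated. By Sudakov's inequality the set has at most $e^{Cb}$ elements.

Apply this with $\delta=8,4,2,\dots$, which takes $\lesssim\ell$ steps. We find that the part of $X_{\varepsilon,D}$ in any ball of radius at most $4D$ is covered by $e^{Cb\ell}$ closed balls of radius $100\eta D$ centered in that part. Lemma \ref{round} now applies to the weighted cover from Step 1 with $K_0\lesssim b\ell+\eta^2b^2\lesssim b\ell/\varepsilon$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} (i)]
Let $E_k=\{|f|>2^k\}$ and $t_i=2^{-i-1}(i+1)^{-2}$. For $j\in\Z$ we have $\M f\le2^j+\sum_{i\ge0}2^{j+i}\M\chi_{E_{j+i}}$, and therefore
\[
\{\M f>2^{j+1}\}\subset\bigcup_{i\ge0}\{\M\chi_{E_{j+i}}>t_i\}.
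\]
By Lemma \ref{restricted},
\[
\int(\M f)^p\;d\Hc\lesssim_p b^2\sum_{i\ge0}2^{i(1-p)}(i+1)^2(i+\log b)^5\sum_{k\in\Z}2^{kp}\Hc(E_k),
\]
and this is $\lesssim_pb^2(\log b)^5\int|f|^p\,d\Hc$.
\end{proof}

Both parts of Theorem \ref{lower} rest on one construction. A lattice factor allows the same centers $Y$ to serve about $\sqrt L$ essentially different radii, each with a window of width $\sqrt L$ in the squared distance. A tensor factor supplies about $q^2$ directions in which a point can escape a given cover while staying close to $Y$.

\begin{lemma}\label{config}
Let $\beta$ be sufficiently large and $n\ge2\beta$. Put
\[
\ell=\log\beta,\quad L=\lfloor\beta/\ell^7\rfloor,\quad q=\min\{L,\lfloor\sqrt n/4\rfloor\},\quad\rho^2=\beta/\ell^3,
\]
and $m=L+2q+q^2$, $k=\lceil3\beta/2\rceil+1$, so that $m+k\le n$. There are $\lambda>0$, a set $Y\subset\R^m$ of $N<\infty$ points, a finite set $\mathcal T\ni1$ of numbers $t=1+O(\ell^{-7})$, and sets $X_t\subset\R^m\times\R^k$, $t\in\mathcal T$, of diameter at most $\beta^4$, with the following properties.
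\begin{itemize}
\item[(a)] $\sum_{y\in Y}\exp(-\ell^{5/2}|y-y_*|^2)\le2$ for every $y_*\in Y$.
\item[(b)] For $z=(z',z'')\in X_t$ let $Y(z)=\{y\in Y:\big||z-y|^2-\beta/t\big|\le\rho\}$. Then $|z'-y|\lesssim\rho$ for $y\in Y(z)$, and
\[
\sum_{y\in Y(z)}e^{(\beta-t|z-y|^2)/2}\gtrsim\lambda(\beta/t)^{\beta/2}.
\]
\item[(c)] $\displaystyle\Hc\Big(\bigcup_{t\in\mathcal T}X_t\Big)\gtrsim\frac{q^2L}{\ell^3}\frac N\lambda\quad$ and $\quad\displaystyle\Hc(X_1)\gtrsim\frac{q^2\sqrt L}{\ell^3}\frac N\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} Put $a^2=1/\ell$, $\alpha^2=1/(L\ell^3)$, $h^2=12\ell$, and $T=\lceil\beta\rceil^3$. Note that $q^2\gtrsim\beta$. For $t\in[\frac12,2]$ define $\theta\in(0,1)$ by
\begin{equation}\label{theta}
\theta\artanh\theta=t(a^2+\alpha^2q),\qquad\text{so that }\theta^2\asymp1/\ell .
\end{equation}
Let $\Phi(s)=\log2-\sum_{j\ge1}\frac{s^j}{2j(2j-1)}$. This is the entropy of a random sign with mean $\sqrt s$, and $2\Phi'(\theta^2)=-\theta^{-1}\artanh\theta$, $\Phi''\le-1/6$.

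By Poisson summation, with $Q=e^{-2\pi^2/t}$,
\[
\vartheta(t,u):=\sum_{j\in\Z}e^{-t(u-j)^2/2}=\sqrt{2\pi/t}\,\Big(1+2\sum_{j\ge1}Q^{j^2}\cos2\pi ju\Big).
\]
Let $u\in[\frac1{12},\frac16]$ and $t\in[\frac12,2]$. Since $\cos2\pi u\ge\frac12$ and $1-\cos js\le j^2(1-\cos s)$, we have $\sum_{j\ge1}Q^{j^2}\cos(2\pi ju)(1-\cos2\pi j\zeta)\ge0$ for all $\zeta\in\R$. With $\Z\pm u$ denoting the union of the two translates, this says that
\begin{equation}\label{lattice}
\sum_{s\in\Z\pm u}e^{-t(s-\zeta)^2/2}\le2\vartheta(t,u).
\end{equation}
Put $v_0=-2\partial_t\log\vartheta$ and $\Psi(t,u)=\log\vartheta+tv_0/2$. Then $\Psi\ge0$ is the entropy of the weights $e^{-t(u-j)^2/2}/\vartheta$. At $t=1$ we have $\Psi=\mathrm{const}+2Q(1-2\pi^2)\cos2\pi u$ up to an error of at most $10^3Q^2$, where $Q<10^{-8}$. So $\Psi(1,\frac16)>\Psi(1,\frac1{12})$.

Let $\mathcal T$ be the set of $t$ for which $\beta/t-\beta$ is an integer of modulus at most $c_1L$. On $\mathcal T$, the quantity
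\[
\mathcal E=L\Psi(t,u)+2q\Phi(\theta^2)
\]
varies by $o(L)$ for fixed $u$, and $|\frac\beta2\log t|\le c_1L$. If $c_1$ is a small absolute constant, the intermediate value theorem therefore gives $u=u(t)\in[\frac1{12},\frac16]$ such that
\begin{equation}\label{lambda}
\lambda:=e^{\mathcal E}(t/\beta)^{\beta/2}\quad\text{does not depend on }t\in\mathcal T .
\end{equation}
Note that $\lambda\ge\beta^{-\beta/2}$.

\emph{Step 2: the sets.} Write $\R^m=\R^L\times(\R^{2q}\times\R^{q\times q})$, where matrices carry the Hilbert-Schmidt norm $\|\cdot\|$. Let $\eta=(\eta',\eta'')$ and $\xi=(\xi',\xi'')$ range over $\{\pm1\}^q\times\{\pm1\}^q$. The set $Y$ consists of the points
\[
y=(y_0,y_1),\qquad y_0\in\Z^L\cap[-\beta,T+\beta]^L,\qquad y_1=(a\eta,\ \alpha\,\eta'\otimes\eta'').
\]
Then $N\le2T^L4^q$. The sum in (a) is at most $(1+3e^{-\ell^{5/2}})^L(1+e^{-4\ell^{3/2}})^{2q}\le2$.

For $t\in\mathcal T$, the \emph{base points} are the $(2T)^L4^q$ points
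\[
x=(x_0,x_1),\qquad x_0\in(\Z\pm u)^L\cap[0,T]^L,\qquad x_1=(a\theta^{-1}\xi,\ \alpha\theta^{-2}\xi'\otimes\xi'').
\]
Put $v_1=|x_1|^2-|y_1|^2$, $v=Lv_0+v_1$, and $J=(\beta+h^2)/t-v$. These depend only on $t$, and $0\le v\lesssim L$.

Given $x$, let $V$ be a centered isotropic Gaussian matrix in the $(q-1)^2$-dimensional space $\{V:V\xi''=0,\ V^T\xi'=0\}$, with variance $\kappa=h^2/(t\alpha q)^2\lesssim\ell^{-3}$ per coordinate. Call $V$ \emph{good} if $W=t\alpha V$ satisfies
\[
\big|\|W\|-h\big|\le1/h,\qquad\|W\|_{op}\le1/\ell .
\]
In suitable orthonormal bases, $qW/h$ is a standard Gaussian $(q-1)\times(q-1)$ matrix. Its expected norms are $q+O(1)$ and $O(\sqrt q)$, respectively. By Gaussian concentration,
\begin{equation}\label{notgood}
\PP(V\text{ is not good})\le3e^{-cq^2/\ell^3}.
\end{equation}
A good $V$ has $\|V\|^2\lesssim L\ell^4\le\rho^2$. Regard $V$ as an element of $\R^m$, and let $X_t$ consist of all points
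\begin{equation}\label{z}
z=\big(x+V,\ (J-\|V\|^2)^{1/2}\omega\big),\qquad x\text{ a base point},\quad V\text{ good},\quad\omega\in S^{k-1}.
\end{equation}

\emph{Step 3: proof of (b).} Put $\Xi=\ip{\eta'}{W\eta''}$. Since $V\perp x$,
\begin{equation}\label{dist}
|z-y|^2=|x_0-y_0|^2+|x_1-y_1|^2+J-2\Xi/t .
\end{equation}
On $Y(z)$ we have $|z'-y|^2\le\rho+v+\|V\|^2\lesssim\rho^2$. Put $\Delta'=\ip{\xi'}{\eta'}-\theta q$ and $\Delta''=\ip{\xi''}{\eta''}-\theta q$. By \eqref{theta},
\begin{equation}\label{dist1}
\tfrac t2\big(v_1-|x_1-y_1|^2\big)=(\Delta'+\Delta'')\artanh\theta+t\alpha^2\theta^{-2}\Delta'\Delta''.
\end{equation}
Let $\pi$ be the product probability on pairs $(y_0,\eta)\in\Z^L\times\{\pm1\}^{2q}$ under which $y_0$ has weight $e^{-t|x_0-y_0|^2/2}/\vartheta^L$ and $\E_\pi\eta=\theta\xi$. The weight of $\eta$ is $\exp((\Delta'+\Delta'')\artanh\theta-2q\Phi(\theta^2))$. Hence
\begin{equation}\label{gibbs}
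e^{(\beta-t|z-y|^2)/2}=e^{\mathcal E-h^2/2}\,\pi(y_0,\eta)\exp\big(\Xi+t\alpha^2\theta^{-2}\Delta'\Delta''\big).
\end{equation}

With $\bar\eta=\eta-\theta\xi$ we have $\Xi=\ip{\bar\eta'}{W\bar\eta''}$. Each coordinate satisfies
\[
(1-\theta^2)s^2/2-C|s|^3\le\log\E_\pi e^{s\bar\eta_l}\le s^2/2 .
\]
Integrating in $\eta''$ and applying Jensen's inequality in $\eta'$, we get
\[
\log\E_\pi e^\Xi\ge\tfrac12(1-\theta^2)^2\|W\|^2-C\|W\|_{op}\|W\|^2\ge\tfrac12h^2-C .
\]
With $g$ a standard Gaussian vector, we also have
\[
\E_\pi e^{\pm2\Xi}\le\E_\pi e^{2|W^T\bar\eta'|^2}=\E\,\E_\pi e^{2\ip{\bar\eta'}{Wg}}\le\E e^{2|Wg|^2}\le e^{4\|W\|^2}\le\beta^C .
\]
Let $\mathcal A$ be the event that
\[
\big||x_0-y_0|^2-Lv_0\big|\le\ell\sqrt L,\qquad|\Delta'|,|\Delta''|\le\ell\sqrt q,\qquad|\Xi|\le\ell^2 .
\]
The inequalities of Bernstein, Hoeffding, and Markov give $\pi(\mathcal A^c)\lesssim e^{-c\ell^2}$. By Cauchy-Schwarz, $\E_\pi[e^\Xi\chi_{\mathcal A}]\gtrsim e^{h^2/2}$. On $\mathcal A$ we have $\alpha^2\theta^{-2}|\Delta'\Delta''|\lesssim1$ and $y_0\in[-\beta,T+\beta]^L$. Moreover, \eqref{dist} and \eqref{dist1} give $|z-y|^2=\beta/t+O(\ell\sqrt L)$ on $\mathcal A$, so that $y\in Y(z)$. Now sum \eqref{gibbs} over $\mathcal A$ and use \eqref{lambda}.

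\emph{Step 4: a Gaussian sum.} Let $\tau\in[\frac12,2]$ and $\sigma\in\{\frac12,1\}$. Let $\zeta_1\in\R^{2q}\times\R^{q\times q}$ have matrix component $Z$. We claim that
\begin{equation}\label{cube}
\log\sum_\xi e^{-\tau|x_1-\zeta_1|^2/2+\sigma\kappa\tau^2\|Z\|^2/2}\le2q\Phi(\theta^2)-\frac{\tau v_1}2+\frac{\sigma h^2}2+CL(\tau-t)^2+C .
\end{equation}
Put $\tau_*=\tau/(1-\sigma\kappa\tau)$ and $\gamma=\tau_*\alpha^2\theta^{-4}$. Then $\gamma q\lesssim1/\ell$, so $\gamma q\le1/6$. Use the equality case of \eqref{entropy}, and then maximize the resulting quadratic function of $\zeta_1$. We find a law $P$ of $\xi$, with entropy $\mathrm{Ent}(P)$ and mean $\nu=(\nu',\nu'')$, such that the left side of \eqref{cube} is at most
\begin{equation}\label{free}
\mathrm{Ent}(P)-\frac\tau2|x_1|^2+\frac{\tau a^2}{2\theta^2}|\nu|^2+\frac\gamma2\|\E_P\,\xi'\otimes\xi''\|^2 .
\end{equation}
Let $P_\nu$ be the product law with mean $\nu$, and put $D=\KL(P|P_\nu)$ and $s=|\nu|^2/(2q)$. By the concavity of $\Phi$,
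\[
\mathrm{Ent}(P)=\mathrm{Ent}(P_\nu)-D\le2q\Phi(s)-D .
\]
Let $\bar\xi=\xi-\nu$ and $\Gamma=\E_P\,\bar\xi'\otimes\bar\xi''$. For any matrix $B$, Hoeffding's lemma gives
\[
\E_{P_\nu}e^{\ip{\bar\xi'}{B\bar\xi''}}\le\E_{P_\nu}e^{|B^T\bar\xi'|^2/2}\le e^{2q\|B\|^2}.
\]
For $B=\nu'\otimes\nu''/(2q)$, the middle term is at most $\E_{P_\nu}\exp(\ip{\nu'}{\bar\xi'}^2/(8q))\le(3/4)^{-1/2}$. Applying \eqref{entropy} with this $B$ and with $B=\Gamma/(4q)$, we get $\ip{\nu'}{\Gamma\nu''}\le2q(D+1)$ and $\|\Gamma\|^2\le8qD$. Therefore
\[
\|\E_P\,\xi'\otimes\xi''\|^2=\|\nu'\otimes\nu''+\Gamma\|^2\le q^2s^2+12q(D+1).
\]
Since $6\gamma q\le1$, \eqref{free} is at most $1-\frac\tau2|x_1|^2+qG(s)$, where
\[
G(s)=2\Phi(s)+\tau a^2\theta^{-2}s+\gamma qs^2/2 .
\]
As $G''\le-1/6$, we have $G(s)\le G(\theta^2)+3G'(\theta^2)^2$. By \eqref{theta},
\begin{align*}
G'(\theta^2)&=\theta^{-2}\big[(\tau-t)(a^2+\alpha^2q)+(\tau_*-\tau)\alpha^2q\big]=O(|\tau-t|+\ell^2/q),\\
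qG(\theta^2)&=2q\Phi(\theta^2)+\tfrac\tau2|y_1|^2+\tfrac12(\tau_*-\tau)\alpha^2q^2 .
\end{align*}
Finally, $(\tau_*-\tau)\alpha^2q^2=\sigma h^2(\tau/t)^2+O(1)\le\sigma h^2+L(\tau-t)^2+C$. This proves \eqref{cube}.

\emph{Step 5: one ball.} Fix $t$. Choose $x$ and $\omega$ independently and uniformly, and then choose $V$. Consider a ball $B(\zeta,R)$, $\zeta=(\zeta',\zeta'')$. Let $Z$ be the matrix component of $\zeta'=(\zeta_0,\zeta_1)$, and let $e\in\R^k$ be a unit vector parallel to $\zeta''$.

Call the ball \emph{extreme} if $|R^2-\beta|>\beta/40$. If it contains a point \eqref{z} for some good $V$, then $|x_0-\zeta_0|<R$ and $1-\ip\omega e^2<(1+o(1))R^2/\beta$. At most $(C\max\{R^2,\beta\}/L)^{L/2}$ points $x_0$ satisfy the first condition, so it has probability at most $e^{o(\beta)}N^{-1}\max\{1,R^2/\beta\}^{L/2}$. If $R^2<\frac{39}{40}\beta$, the second has probability at most $e^{o(\beta)}(R^2/\beta)^{3\beta/4}$ by the estimate for caps. Thus, for an extreme ball,
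\begin{equation}\label{extreme}
\PP\big(z\in B(\zeta,R)\text{ for some good }V\big)\le e^{-c\beta}(R^2/\beta)^{\beta/2}/N\le e^{-c\beta}\lambda R^\beta/N .
\end{equation}

Now let the ball be non-extreme, so that $\Delta:=R^2-\beta/t$ satisfies $|\Delta|\le\beta/32$. Put
\[
\mu=|x-\zeta'|^2+J(1-\ip\omega e^2)-R^2 .
\]
Every point \eqref{z} satisfies
\begin{equation}\label{margin}
|z-\zeta|^2-R^2\ge\mu-2\ip VZ .
\end{equation}
We claim that, with $\varepsilon(\Delta)=L^{-1/2}\exp(-c\min\{\Delta^2/L,|\Delta|\})$,
\begin{equation}\label{oneball}
\PP\big(\mu\le2\ip VZ\big)\lesssim\varepsilon(\Delta)\frac{\lambda R^\beta}N,\qquad
\PP\big(\mu\le2\sqrt\kappa\|Z\|\big)\lesssim\beta^{-3}\varepsilon(\Delta)\frac{\lambda R^\beta}N .
\end{equation}

Let $|\tau-t|\le1/4$. Under the probability on $(\Z\pm u)^L$ proportional to $e^{-\tau|x_0-\zeta_0|^2/2}$, the variable $|x_0-\zeta_0|^2$ is a sum of $L$ independent terms. By periodicity and compactness, their variances are $\gtrsim1$ and their third moments are $\lesssim1$. By Berry-Esseen, the sum lies in any given unit interval with probability $\lesssim L^{-1/2}$. Together with \eqref{lattice} and Taylor's formula for $\log\vartheta$, this gives, for all $s\in\R$,
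\[
\PP(|x_0-\zeta_0|^2\le s)\lesssim\frac{e^{\tau s/2}\vartheta(\tau,u)^L}{\sqrt L\,T^L}
\le\frac{\exp\big(L\Psi+\tau(s-Lv_0)/2+CL(\tau-t)^2\big)}{\sqrt L\,T^L}.
\]
Apply this conditionally on $\xi,\omega,V$. To average in $V$ and $\omega$, use
\[
\E_Ve^{\tau\ip VZ}\le e^{\kappa\tau^2\|Z\|^2/2},\quad e^{\tau\sqrt\kappa\|Z\|}\le e^{1+\kappa\tau^2\|Z\|^2/4},\quad
\E e^{\tau J\ip\omega e^2/2}\le\Big(1-\frac{\tau J}k\Big)^{-1/2}\lesssim1 .
\]
The last bound holds because the even moments of $\sqrt k\ip\omega e$ are at most the Gaussian ones. To average in $\xi$, use \eqref{cube}. Since $R^2-J-v=\Delta-h^2/t$, the two probabilities in \eqref{oneball} are
\[
\lesssim\frac1{N\sqrt L}\exp\Big(\mathcal E+\frac{\tau\Delta}2-\frac{(1-\sigma)h^2}2+C_1L(\tau-t)^2\Big)
\]
with $\sigma=1$ and $\sigma=\frac12$, respectively. Here $e^{-h^2/4}=\beta^{-3}$. By \eqref{lambda},
\[
\lambda R^\beta=e^{\mathcal E}(1+t\Delta/\beta)^{\beta/2}\ge\exp(\mathcal E+t\Delta/2-\Delta^2/\beta).
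\]
Take $\tau=t-\operatorname{sgn}(\Delta)\min\{|\Delta|/(4C_1L),1/4\}$. Then
\[
\frac{(\tau-t)\Delta}2+C_1L(\tau-t)^2+\frac{\Delta^2}\beta\le-\frac1{32}\min\Big\{\frac{\Delta^2}{C_1L},|\Delta|\Big\},
\]
and \eqref{oneball} follows.

\emph{Step 6: proof of (c).} Let $(\mathcal T',w)$ be $(\mathcal T,L)$ or $(\{1\},\sqrt L)$, and choose $t\in\mathcal T'$ uniformly. The numbers $\beta/t$ are $1$-separated and $\#\mathcal T\asymp L$. So in both cases the mean of $\varepsilon(\Delta)$ is $\lesssim1/w$. Let $K=c_0q^2/\ell^3\le\beta^2$, and suppose that $\bigcup_{\mathcal T'}X_t$ is covered by balls with $\sum R_i^\beta\le KwN/\lambda$.

For the non-extreme balls put $p_i=\PP_V(\mu_i\le2\ip V{Z_i})$. By \eqref{extreme}, \eqref{oneball}, and Markov's inequality, we can fix $t,x,\omega$ with three properties:
\begin{itemize}
\item no extreme ball contains a corresponding point \eqref{z};
\item $\mu_i>2\sqrt\kappa\|Z_i\|$ for every non-extreme ball;
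\item $\sum p_i\le CK$, with $C$ independent of $c_0$.
\end{itemize}
The second property gives $p_i\le1/4$. By \v Sid\'ak's inequality,
\[
\PP_V\big(2|\ip V{Z_i}|<\mu_i\text{ for all non-extreme }i\big)\ge\prod_i(1-2p_i)\ge e^{-4CK}.
\]
If $c_0$ is small, this exceeds the bound in \eqref{notgood}. So some good $V$ satisfies all these inequalities. By \eqref{margin}, the corresponding $z\in X_t$ is not covered, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We test on $\chi_E$, where $E$ is a finite union of closed balls, and we bound $\Hc(E)$ by the sum of the $\beta$-th powers of the radii. This suffices, because $\chi_E$ has a continuous majorant, bounded by $1$, which is supported in the same balls dilated by $1+1/\beta$. Note also that the content of a set does not change when $\R^n$ is enlarged, and that closed balls may be used in the definition of $\M$.

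We first prove (ii). In the notation of Lemma \ref{config}, let $E=\bigcup_{y\in Y}\overline B(y,\rho)$. Let $z\in X_t$, $r^2=\beta/t-\rho^2$, and $D_y=|z-y|^2$ for $y\in Y(z)$. The spheres $\partial B(z,r)$ and $\partial B(y,\rho)$ meet in a sphere orthogonal to $y-z$, with center $z+\Lambda_y(y-z)$ and radius $s_y\le\rho$, where
\[
\Lambda_y=\frac12+\frac{r^2-\rho^2}{2D_y},\qquad s_y^2=\frac{r^2\rho^2}{D_y}\Big(1-\frac{(D_y-\beta/t)^2}{4r^2\rho^2}\Big).
\]
The last factor is at least $1-1/\beta$. Since $\log s\le s-1$, property (b) gives
\[
\sum_{Y(z)}(s_y/r)^\beta\gtrsim\rho^\beta\sum_{Y(z)}D_y^{-\beta/2}\ge\rho^\beta(t/\beta)^{\beta/2}\sum_{Y(z)}e^{(\beta-tD_y)/2}\gtrsim\rho^\beta\lambda .
\]
The directions in $\R^k$ orthogonal to $z''$ determine a subsphere of dimension $k-2\ge\beta$ and radius $s_y$, lying over $p_y=z'+\Lambda_y(y-z')$. By (b), $\Lambda_y=1+o(1)$ and $|\Lambda_y-\Lambda_{\tilde y}|\lesssim\rho|y-\tilde y|/\beta$. Hence $|p_y-p_{\tilde y}|\ge|y-\tilde y|/2$ on $Y(z)$.

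Given $p\in\R^m$, let $y_*\in Y(z)$ minimize $|p_y-p|$. Then $|p_y-p|\ge|y-y_*|/4$, and $|y-y_*|\lesssim\rho$. By (a),
\[
\sum_{Y(z)}(1+|p_y-p|^2/\rho^2)^{-\beta/2}\le\sum_{Y(z)}e^{-c\ell^3|y-y_*|^2}\le2 .
\]
Lemma \ref{spheres} now shows that $\M\chi_E\gtrsim\rho^\beta\lambda$ on $\bigcup X_t$. Since $\Hc(E)\le N\rho^\beta$, property (c) gives
\[
A\gtrsim q^2L/\ell^3\gtrsim\beta\min\{n,\beta^2\}\ell^{-24}.
\]

We next prove (i). Let $\ell=\log\beta$, and write $\beta=\gamma+j$ with $j\in\mathbb N$ and $\beta/\ell\le\gamma<\beta/\ell+1$. Apply Lemma \ref{config} with $\gamma$ in place of $\beta$, in dimension $n_0=\lceil\gamma^2\rceil$. Then $q=L\asymp\beta/\ell^8$. We work in $\R^{n_0}\times\R^j\times\R^{\lceil\beta\rceil+1}\subset\R^n$, and put
\[
X=X_1\times Q\times\{0\},\qquad Q=[0,\beta^2]^j .
\]
Slice a cover of $X$ at each $w\in Q$ and integrate over $Q$. Since $\int_{\R^j}(R^2-|w|^2)_+^{\gamma/2}dw=R^\beta\omega_\beta/\omega_\gamma$, property (c) gives
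\begin{equation}\label{slice}
\Hc(X)\ge\frac{\omega_\gamma}{\omega_\beta}|Q|\,\mathcal H^\gamma_\infty(X_1)\gtrsim\frac{q^2\sqrt L}{\ell^3}\,\Theta,\qquad\Theta:=\frac{\omega_\gamma N|Q|}{\omega_\beta\lambda}.
\end{equation}

Let $d=\sqrt\beta$. Let $\nu$ be the product of counting measure on $Y$ and Lebesgue measure on $[-d,\beta^2+d]^j$. Its mass is at most $2N|Q|$. For $z=(z_1,w,0)\in X$, let $\mathcal N(z)$ be the set of points of $Y(z_1)\times\R^j$ at distance between $d/2$ and $d$ from $z$. By (b) and Stirling's formula $\omega_ss^{s/2}\asymp(2\pi e)^{s/2}s^{-1/2}$,
\[
\nu(\mathcal N(z))\ge\frac{\omega_j}2\sum_{Y(z_1)}(\beta-|z_1-y|^2)^{j/2}\gtrsim\omega_jj^{j/2}\sum_{Y(z_1)}e^{(\gamma-|z_1-y|^2)/2}\gtrsim\frac{\lambda d^\beta\omega_\beta}{\omega_\gamma\sqrt\gamma}.
\]
Let $A_0$ denote the resulting lower bound for $\nu(\mathcal N(z))$, including its constant. Put $M=\lceil\beta\rceil^3$, define $\sigma>0$ by $(1-\sigma^2)^{\beta/2}=1/M$, and let $r=\sigma d$. Thus $\sigma^2\asymp\ell/\beta$. Take $M$ independent Poisson samples of intensity $2\nu/A_0$. Let $E$ be the union of the closed balls of radius $d\sqrt{1-\sigma^2}$ about all the sample points. With probability at least $1/2$,
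\begin{equation}\label{HE}
\Hc(E)\le\sum(\text{radius})^\beta\le8N|Q|d^\beta/A_0\lesssim\sqrt\gamma\,\Theta .
\end{equation}

Fix $z\in X$. The unit vector from $z$ to a point of $\mathcal N(z)$ has an $\R^{n_0}$ component of squared length $\lesssim1/\ell$. Its $\R^j$ component has a rotation invariant distribution under $\nu$. So, given at most $M$ such unit vectors, concentration on $S^{j-1}$ shows that at least half of $\mathcal N(z)$ has directions whose inner products with all of them are at most $C_2/\ell$ in modulus. Each new sample contains such a point with conditional probability at least $1/2$. Hence, except with probability $e^{-M/8}$, we can choose between $M/4$ and $M$ sample points in $\mathcal N(z)$ whose directions satisfy
\[
|\ip{u_i}{u_l}|\le C_2/\ell\qquad(i\ne l).
\]
The set $X$ has an $r/\beta$-net of at most $e^{C\beta^2\ell}$ points. We can therefore fix an outcome in which \eqref{HE} holds and such directions exist for every $z$ in the net.

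For such a $z$, consider the spheres in the last factor with centers $p_i=z+\sigma ru_i$ and radius $s=r\sqrt{1-\sigma^2}$. They lie on $\partial B(z,r)$. They also lie in $E$, because $(d-\sigma r)^2+s^2=d^2(1-\sigma^2)$.

Given $p$, let $e$ be a unit vector parallel to $p-z$. For any index set $I$, the Gram matrix gives $\sum_I\ip{u_i}e^2\le1+C_2\#I/\ell$. So only $O(\ell)$ indices have $\ip{u_i}e^2>2C_2/\ell$. For the others, $|p_i-p|^2\ge\sigma^2r^2(1-2C_2/\ell)$, and hence
\[
(1+|p_i-p|^2/s^2)^{-\beta/2}\le\Big(\frac{1-\sigma^2}{1-2C_2\sigma^2/\ell}\Big)^{\beta/2}\lesssim\frac1M .
\]
Since $s^\beta=r^\beta/M$, Lemma \ref{spheres} gives $\Hc(E\cap\overline B(z,r))\gtrsim r^\beta/\ell$. Using the radius $(1+1/\beta)r$, we conclude that $\M\chi_E\gtrsim1/\ell$ on all of $X$. By \eqref{slice} and \eqref{HE},
\[
A\gtrsim(c/\ell)^p\,q^2\ell^{-3}\sqrt{L/\gamma}\gtrsim c^p\beta^2\ell^{-23-p}.\qedhere
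\]
\end{proof}

We conclude with the Newtonian capacity.

\begin{proof}[Proof of Theorem \ref{newton}]
Normalize $\capa(B(x,r))=r^{n-2}$ and write $U^\mu=|\cdot|^{2-n}\ast\mu$. We use the following classical facts \cite[Chapters I and II]{Landkof}. The capacity is outer regular, and inner regular on open sets. A compact set $K$ carries a measure $\mu_K$ of mass $\capa(K)$ with $U^{\mu_K}\le1$. An open set $G$ of finite capacity has a measure $\mu_G$ of mass $\capa(G)$ with $U^{\mu_G}=1$ on $G$. By the domination principle, $U^{\mu_K}\le U^{\mu_G}$ everywhere when $K\subset G$.

For compact $K\subset G\cap B(x,r)$ we get $r^{2-n}\capa(K)\le U^{\mu_K}(x)\le U^{\mu_G}(x)$. Hence $\mathcal M_{\capa}\chi_G\le U^{\mu_G}$.

Assume $\int|f|\,d\capa<\infty$, and let $\delta>1$ and $\varepsilon>0$. Choose open sets $G_k\supset\{|f|>\delta^k\}$ such that $\mu=\sum_{k\in\Z}(\delta^{k+1}-\delta^k)\mu_{G_k}$ has mass at most $\delta\int|f|\,d\capa+\varepsilon$. Then $\mathcal M_{\capa}f\le U^\mu$. Every compact subset $K$ of the open set $\{U^\mu>t\}$ satisfies
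\[
t\capa(K)\le\int U^\mu\,d\mu_K=\int U^{\mu_K}\,d\mu\le\mu(\R^n).
\]
Letting $\delta\to1$ and $\varepsilon\to0$ proves the inequality in (ii). Continuous approximations from above of the characteristic function of a ball show that its constant is optimal.

For (i), let $p'=p/(p-1)$. Since $\mathcal M_{\capa}f\le t/p'+\mathcal M_{\capa}(|f|-t/p')_+$, part (ii) gives
\[
\capa(\{\mathcal M_{\capa}f>t\})\le\frac pt\int_{t/p'}^\infty\capa(\{|f|>s\})\;ds .
\]
Multiply by $pt^{p-1}$, integrate in $t$, and apply Tonelli's theorem.
\end{proof}

\end{document}
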